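\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Down}{\textsc{Down}}
\newcommand{\Probe}{\textsc{Probe}}
\newcommand{\Side}{\textsc{Side}}
\renewcommand{\paragraph}[1]{\par\vspace{8pt}\noindent\textsc{#1}}

\title{Size, Density and Accuracy:\\ The Complexity of Hidden Set Size Approximation\\ Using Interval Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of size $w$ is hidden in an ordered universe of size $n$. An algorithm adaptively specifies intervals, and for each one it receives a uniform element of $S$ in the interval, if there is any. Ron and Tsur showed that $\tilde O(\log^4(w)/\eps^2)$ such samples suffice for approximating $w$ to within a factor of $1+\eps$, and asked whether the dependence on $w$ can be reduced.

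We determine the complexity of this problem for all $n$, $w$ and $\eps\le 1/100$, up to factors that are polylogarithmic in the complexity itself. It is $\Theta(w)$ when $\eps^2w\le 1$, and otherwise it is
\[
\tilde\Theta\left(\frac1{\eps^2}\cdot\min\left\{\log^2 w,\ \ \log w\cdot\log\frac{2n}{w},\ \ \frac nw\right\}\right).
\]
When $1/\eps^2\le w\le n^{1-\gamma}$ for a constant $\gamma>0$, we determine it up to a constant factor: it is $\Theta(\log^2(2\eps^2w)/\eps^2)$.
\end{abstract}

\section{Introduction}

Suppose that we want to estimate the number of elements in an unknown subset $S$ of the universe $U=\{1,\dots,n\}$, and that we can examine $S$ only through intervals $I\subseteq U$. Ron and Tsur~\cite{RT} compared two forms of such access.
\begin{itemize}
\item \textbf{Interval Queries}: we learn whether $I$ contains an element of $S$.
\item \textbf{Interval Samples}: we receive a uniformly distributed element of $S\cap I$, or learn that there is none.
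\end{itemize}
They showed that adaptive samples can be exponentially more useful than adaptive queries. For sparse sets, roughly $|S|$ queries are needed, whereas $\tilde O(\log^4|S|)$ samples suffice. Their first open question is whether the latter bound can be lowered, given that with arbitrary subsets in place of intervals the complexity is doubly logarithmic. They also single out lower bounds for adaptive sampling as a challenge. In this work we give upper and lower bounds for adaptive interval samples over the whole range of sizes and densities.

\subsection{Precise Problem Definition}

An algorithm \emph{succeeds} on $S$ if its output lies between $|S|/(1+\eps)$ and $(1+\eps)|S|$. For integers $2\le w\le n$ and for $0<\eps\le 1/100$, let $Q(n,w,\eps)$ be the least $q$ such that some adaptive algorithm uses at most $q$ interval samples and succeeds with probability at least $2/3$ on every $S\subseteq U$ with $w/4\le |S|\le w$.

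Thus our lower bounds apply even to algorithms that know the size up to a constant factor. Our algorithms do not need this knowledge. We write $\log$ for the base-2 logarithm. The notations $\tilde O(f)$, $\tilde\Omega(f)$ and $\tilde\Theta(f)$ hide powers of $\log f$, and not of $\log n$.

\subsection{Our Results}

Define
\[
\Phi(n,w)=\min\left\{\log^2 w,\ \ \log w\cdot\log(2n/w),\ \ n/w\right\}.
\]
Our main result (Theorem~\ref{thm:main}) is that $Q(n,w,\eps)=\tilde\Theta(\Phi(n,w)/\eps^2)$ whenever $\eps^2w\ge1$. For smaller $\eps$ it is optimal to list the whole set. The results are collected in Table~\ref{tab}.

For \emph{sparse} sets we obtain the exact order, $\log^2(2\eps^2w)/\eps^2$. The upper bound adapts a known method of Huber and Schott~\cite{HS}, and the contribution here is the lower bound. It answers the question of Ron and Tsur: the right power of $\log w$ is two, already when $n=w^{1.01}$. In particular, interval samples are exponentially weaker than unrestricted subset queries.

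For \emph{denser} sets the quadratic bound can be beaten. We give an algorithm in which one of the two factors of $\log w$ is replaced by $\log(2n/w)$, and we prove that the other factor must stay. For example, when $\eps$ is constant and $w=n/\log^{3}n$, the complexity is $\tilde\Theta(\log n)$.

For \emph{very dense} sets one can test random points for membership, at a cost of $O(n/(w\eps^2))$. We show that in this range adaptive interval samples save at most a constant factor over this non-adaptive method.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Range} & \textbf{Upper bound} & \textbf{Lower bound}\\
\hline
$\eps^2w\le 1$ & $O(w)$ & $\Omega(w)$\\
\hline
Every density & $\tilde O(\Phi(n,w)/\eps^2)$ & $\tilde\Omega(\Phi(n,w)/\eps^2)$\\
$w\le n^{1-\gamma}$ & $O(\log^2(2\eps^2w)/\eps^2)$ & $\Omega(\log^2(2\eps^2w)/\eps^2)$\\
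$(n/w)^{1+\gamma}\log(1/\eps)\le\log w$ & $O(n/(w\eps^2))$ \cite{Sto,RT} & $\Omega(n/(w\eps^2))$\\
\hline
\end{tabular}
\end{center}
\caption{\small Adaptive interval samples. The last three rows assume $\eps^2w\ge1$, and $\gamma>0$ is any constant.}\label{tab}
\end{table}

\subsection{Discussion and Techniques}

The main difficulty in the lower bounds is that the intervals are arbitrary and adaptively chosen. The algorithm can compare neighboring regions at any scale, and can chain such comparisons all the way from $U$ down to a single element.

For sparse sets we let $S$ be a random fractal, produced by a renewal process with heavy-tailed gaps. Changing its dimension by $\delta\approx\eps/\log w$ changes its size by a factor of about $1+\eps$. We do not track what the algorithm learns from step to step. Instead we show that \emph{every} transcript of $q$ samples satisfies $P_\delta P_{-\delta}\ge e^{-O(q\delta^2)}P_0^2$ (for $q\ge1/\eps^2$), where $P_\delta$ is its probability under the changed dimension. Comparing two opposite deformations, so that first-order terms cancel, is the device of Pfister's proof of the Mermin--Wagner theorem~\cite{Pf}.

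This construction gives only about $\log^2(n/w)/\eps^2$ for dense sets, since their empty intervals are easy to exploit. Our second construction replaces empty regions by regions of low density. The density fluctuates at a few random scales, and most of the effect of each fluctuation is erased by the later ones. One layer of this kind with $m$ scales requires about $m/\eps^2$ samples and has density about $1/m$. Stacking $r$ layers multiplies the number of samples by $r^2$.

The algorithm for dense sets views $\log(n/w)$ as an entropy deficiency. By the chain rule it is a sum of non-negative terms, one for each scale. When the sum is small, most dyadic intervals split $S$ almost evenly, and such intervals contribute little to the variance of a suitable estimator.

\subsection{Related Research}

Set size approximation with subset queries goes back to Stockmeyer~\cite{Sto}. Conditional sampling was introduced in~\cite{CFGM,CRS}. With unrestricted conditioning, the complexity of estimating support sizes and probability masses is doubly logarithmic in $n$~\cite{ACK,CKM,AFL}. The lower bounds of this order carry over to intervals, and we know of no stronger earlier dependence on the size for our problem.

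Estimating a size as a product of ratios along nested sets is due to Jerrum, Valiant and Vazirani~\cite{JVV}. The ``Tootsie Pop'' algorithm~\cite{HS,BGHP} lets the samples define the nested sets. Applied to intervals it gives $O(\log^2(w)/\eps^2)$, and we regard this, rather than the bound in~\cite{RT}, as the upper bound to compare with. Chen et al.~\cite{CCLZ} obtain subquadratic counting algorithms from perfect marginal samplers, and Chanda et al.~\cite{CDGM} count hyperedges with $\tilde O(\log^2n)$ conditional samples for constant $\eps$. These works use other kinds of access.

Closest to our first lower bound is the work of Adar~\cite{Adar}. It simulates a distribution using $O(\log^2(n)/\eps^2)$ samples from dyadic intervals per mass query, and proves that this many are needed for estimating the mass of a given element. That lower bound does not apply here: its hard distributions are non-uniform and have full support, the element is prescribed, and only dyadic intervals are allowed. It is based on estimating properties of a population of unknown coins, a problem studied by Lee and Valiant~\cite{LV}. A problem of this type also arises in our algorithm for dense sets, where we solve it by multilevel Monte Carlo~\cite{Gi}. Hiding a perturbation at a random scale was used by Canonne, Ron and Servedio~\cite{CRS} in their lower bound for testing uniformity with interval samples.

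\subsection{Further Research}

\begin{enumerate}
\item Between the sparse and the very dense ranges, our bounds differ by a power of $\log(\Phi/\eps)$. For constant $\eps$ this is at most a power of $\log\log w$. We do not know the exact order in this range.
\item Is there a similar characterization in terms of size and density for sub-grids of a grid of constant dimension? Both of our lower bound proofs use the fact that an interval has only two boundary points.
\end{enumerate}

\section{Adaptive Interval Samples}

\begin{thm}\label{thm:main}
If $\eps^2w\le1$ then $Q(n,w,\eps)=\Theta(w)$. If $\eps^2w\ge 1$ then the following hold, where $\Phi=\Phi(n,w)$, $\lambda=\log(\Phi/\eps)$, and $\gamma>0$ is any constant.
\begin{enumerate}
\item\label{main:all} At every density, $Q(n,w,\eps)=O(\lambda^5\Phi/\eps^2)$ and $Q(n,w,\eps)=\Omega(\lambda^{-10}\Phi/\eps^2)$.
\item\label{main:sparse} If $n/w\ge(\eps^2w)^\gamma$, and in particular if $w\le n^{1-\gamma}$, then $Q(n,w,\eps)=\Theta(\log^2(2\eps^2w)/\eps^2)$.
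\item\label{main:dense} If $(n/w)^{1+\gamma}\log(1/\eps)\le\log w$, then $Q(n,w,\eps)=\Theta(n/(w\eps^2))$.
\end{enumerate}
\end{thm}

This section contains the algorithms and two elementary lemmas. The main lower bounds are proved in Sections~\ref{sec:sparse} and~\ref{sec:dense}, and Theorem~\ref{thm:main} is derived from them in Subsection~\ref{sec:final}.

\subsection{Upper Bounds}

\begin{thm}\label{thm:ub}
For each of the following bounds there is an algorithm that is given only $n$ and $\eps$, and that on every set of size $w\ge1$, with probability at least $0.95$, succeeds using at most that many interval samples.
\begin{enumerate}
\item\label{ub:a} $O(\min\{w,\ \log^2(2+\eps^2w)/\eps^2\})$.
\item\label{ub:b} $O(A\log^5A)$, where $A=\log n\cdot\log(2n/w)/\eps^2$.
\item\label{ub:c} $O(n/(w\eps^2))$.
\end{enumerate}
\end{thm}
By running the three algorithms in alternation and returning the first output, we achieve the minimum of the bounds with probability at least $0.85$.

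\begin{proof}
Item~\ref{ub:c} is the membership-testing algorithm of~\cite[Theorem~2.1]{RT}, with its success probability amplified.

\paragraph{Item~\ref{ub:a}.}
Let $k=\lceil1/\eps^2\rceil$. We first list the $k$ smallest elements of $S$. To list an interval, we sample an element $x$ from it, recursively list the part to the left of $x$, output $x$, and recursively list the part to its right. We stop after $k$ outputs. The element of rank $i>k$ is sampled only if it is the first one sampled among the ranks $k,\dots,i$, which has probability at most $1/(i-k+1)$. So the expected cost is $O(k+\log w)$, and the cost never exceeds $2w+1$. If $w<k$ we are done.

Otherwise we know the element $z$ of rank $k$. As in~\cite{HS}, a \emph{descent} samples from $U$ and then repeatedly samples from the points smaller than the previous sample, until it gets a sample that is at most $z$. Whatever happened before it, the first sample of rank at most $i$ is uniform over these $i$ ranks. Hence the ranks $i>k$ are visited independently, each with probability $1/i$. The number $X$ of samples larger than $z$ therefore has mean $\mu=\sum_{i=k+1}^w1/i$ and variance at most $\mu$. Also, $|\mu-\ln(w/k)|\le1/k\le\eps^2$.

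By Chebyshev's inequality, a constant number of descents determine $1+\mu$ up to a factor of 2 with probability $0.99$. Given this estimate, the average $\hat\mu$ of $X$ over $\Theta((1+\mu)/\eps^2)$ further descents is within $\eps/4$ of $\mu$ with probability $0.99$. We output $ke^{\hat\mu}$. When the first estimate is correct, the expected cost of these descents is $O((1+\mu)^2/\eps^2)$, which also bounds $k+\log w$. Markov's inequality completes this item.

\paragraph{Item~\ref{ub:b}.}
Extend $U$ to size $2^d$, where $d=\lceil\log n\rceil$, and let $D=\ln(2^d/w)$. It suffices to estimate $D$ to within $\eps/2$. We draw a random \emph{coin} as follows. Take a uniform $x\in S$ and a uniform $j\in\{0,\dots,d-1\}$, and let $I$ be the dyadic interval of length $2^{d-j}$ that contains $x$. A flip of the coin is a sample from $I$, recorded as $+1$ or $-1$ according to the half of $I$ in which it falls. Let $\beta$ be the mean of a flip. The entropy of a flip, in nats, is $\ln2-\phi(\beta)$, where
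\[
\phi(\beta)=\sum_{i\ge1}\frac{\beta^{2i}}{2i(2i-1)}.
\]
Since $x$ has entropy $\ln w$, the chain rule gives $\Exp[\phi(\beta)]=D/d$. In particular $\Exp[\beta^2]\le2D/d$.

Let $t\ge2$ be a power of two, and let $\sigma_k=\sqrt{6\ln t/k}$. Given $k$ flips of a coin, let $\tilde\beta$ be their average if its absolute value exceeds $2\sigma_k$, and let $\tilde\beta=0$ otherwise. Set $Y_k=\phi(\tilde\beta)$, so that $Y_1=0$. By Hoeffding's inequality, the average is within $\sigma_k$ of $\beta$ except with probability $2t^{-3}$. In that case
\[
|\tilde\beta^2-\beta^2|\le3|\beta|\sigma_k .
\]
Indeed, if $\tilde\beta=0$ then $|\beta|\le3\sigma_k$, and otherwise $|\beta|\ge\sigma_k$, so $|\tilde\beta+\beta|\le3|\beta|$. Splitting the series for $\phi$ at $i=t$ gives $|\phi(\tilde\beta)-\phi(\beta)|\le(1+\ln t)|\tilde\beta^2-\beta^2|+1/t$. Averaging over the coin, we get
\begin{equation}\label{eq:Yk}
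\Exp\big[(Y_k-\phi(\beta))^2\big]=O\left(\frac{D\log^3t}{dk}+\frac1{t^2}\right).
\end{equation}

For each $k=2,4,\dots,t$, draw $t/k$ new coins and average $Y_k-Y_{k/2}$ over them, computing both terms of each difference from the same coin. Let $\hat D$ be $d$ times the sum of these averages. This takes $O(t\log t)$ samples, and $\Exp[\hat D]=d\,\Exp[Y_t]$. Applying~\eqref{eq:Yk} to the bias and to the variance of each average yields
\[
\Exp\big[(\hat D-D)^2\big]=O\left(\frac{dD\log^4t}{t}+\frac{d^2}{t^2}\right).
\]
A first run with $t=\Theta(d\log^4(2d))$ has mean squared error at most $(D+1)/1000$, so it determines $D+1$ up to a factor of 2 with probability $0.99$. A second run with $t=\Theta(A\log^4A)$ then has error at most $\eps/2$ with probability $0.99$.
\end{proof}

\subsection{The Structure of the Lower Bounds}

In each lower bound we define two or three distributions over sets. Their expected sizes differ by factors of at least $e^{4\eps}$, and under each of them the size is within a factor of $e^{\eps/2}$ of its expectation with probability $0.99$. A successful algorithm must tell the distributions apart.

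We use the following standard consequence of the chain rule and Pinsker's inequality. Suppose that a procedure adaptively reads independent random variables, each of which has KL divergence at most $\kappa$ between two hypotheses, and that its other randomness does not depend on the hypothesis. If it distinguishes the hypotheses with constant advantage, then under the first one it reads $\Omega(1/\kappa)$ of the variables in expectation.

\begin{lem}\label{lem:basic}
$Q(n,w,\eps)=\Omega(\min\{w,1/\eps^2\})$.
\end{lem}
\begin{proof}
We have $Q\ge1$, and $Q$ can only grow when $\eps$ decreases. So we may assume that $\eps^2w$ exceeds a large constant. Include each of the first $w$ points in $S$ independently, with probability $1/2$ under one hypothesis and $e^{4\eps}/2$ under the other. A sample from $I$ can be produced by scanning $I$ in random order until an element of $S$ is met. In expectation this reads at most two new membership bits, and each bit has divergence $O(\eps^2)$.
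\end{proof}

The next lemma lets us choose the size of the universe in our constructions.

\begin{lem}\label{lem:pad}
Suppose that $0<w_0\le w$ and $n_0/w_0\le n/w$. Then there is an algorithm for a universe of size $n_0$ that uses $O(Q(n,w,\eps))$ interval samples and succeeds with probability $0.99$ on every set whose size is in $[w_0/2,w_0]$.
\end{lem}
\begin{proof}
Replace every point by a block of $k=\lfloor w/w_0\rfloor$ points. This turns $S$ into a subset of $\{1,\dots,n\}$ of size $k|S|\in[w/4,w]$. Consider an interval $I$ that meets the blocks $x,\dots,y$. With three samples we test whether $x\in S$, whether $y\in S$, and whether $S$ has an element strictly between them. If it has none, we can sample from $I$ directly. Otherwise we draw an element of $S\cap[x,y]$ and a uniform point of its block, and repeat until the point lies in $I$. Each attempt works with probability at least $1/3$. So each sample is simulated at constant expected cost. We now take the median of a constant number of runs, and truncate the simulation using Markov's inequality.
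\end{proof}

\section{A Lower Bound for Sparse Sets}\label{sec:sparse}

\begin{thm}\label{thm:sparse}
If $\eps^2w\ge1$, then $Q(n,w,\eps)=\Omega\big(\log^2(2\min\{\eps^2w,\,n/w\})/\eps^2\big)$.
\end{thm}

\paragraph{The distributions.}
For $0<a<1$, the Sibuya distribution on the positive integers is
\[
g_a(\ell)=\frac a\ell\prod_{j=1}^{\ell-1}\Big(1-\frac aj\Big),\qquad\text{with}\qquad G_a(\xi)=\sum_{\ell\ge1}g_a(\ell)\xi^\ell=1-(1-\xi)^a .
\]
The universe consists of $N$ consecutive copies of $\{0,\dots,M\}$, which we call blocks. For each block, independently, we take an infinite sequence of \emph{renewal points} that starts at $0$ and has independent gaps distributed according to $g_a$. The set $S$ consists of the renewal points that are at most $M$. We write $P_\delta$ for probabilities when $a=(1+\delta)/2$, where $|\delta|\le1/4$.

\paragraph{Transcripts.}
Fix a deterministic algorithm that uses at most $q$ samples. A \emph{cut} is the position just after the last point of a block, or a position just before or just after one of the sampled intervals. For each cut, we disclose the two consecutive renewal points of its block that surround it; the second may be larger than $M$. A \emph{transcript} consists of the intervals, the answers, and the disclosed points.

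\begin{lem}\label{lem:three}
There is a constant $C$ such that for every transcript $\tau$ and every $0\le\delta\le1/4$,
\[
P_\delta(\tau)\,P_{-\delta}(\tau)\ \ge\ e^{-C(q+N)\delta^2}\,P_0(\tau)^2 .
\]
\end{lem}

\begin{proof}
We may assume that $\tau$ can occur. We write its probability as an integral of a product, and then deform the variables of integration together with $\delta$ so that each factor has a nearly convex logarithm. Primes denote derivatives with respect to $\delta$. All implicit constants are absolute, and all estimates hold throughout $|\delta|\le1/4$.

\paragraph{A product formula.}
Call a point \emph{known} if it starts a block, was returned as a sample, or was disclosed. There are $O(q+N)$ known points. Two successive known points of a block form a \emph{tight} pair if there is a cut between them, and a \emph{free} pair otherwise. The renewal sequences are consistent with $\tau$ exactly when they contain all known points and have no point strictly inside a tight pair. This also accounts for the empty answers. Each sampled interval contains either all or none of the segment spanned by a free pair.

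Let $I_1,\dots,I_k$ be the intervals, with repetitions, for which an element was returned. For consistent renewal sequences, the probability of $\tau$ is
\[
\prod_{i=1}^k\frac1{|S\cap I_i|}=\int_{(0,\infty)^k}\ \prod_{x\in S}e^{-T(x)}\,dt,\qquad\text{where}\quad T(x)=\sum_{i:\,x\in I_i}t_i .
\]
By the renewal property, $P_\delta(\tau)=\int F_\delta(t)\,dt$, where
\begin{equation}\label{eq:prod}
F_\delta(t)=\prod_{\text{known }x\in S}e^{-T(x)}\prod_{\text{tight pairs}}g_a(\ell)\prod_{\text{free pairs}}u_a(\ell,T).
\end{equation}
Here $\ell$ is the distance between the points of the pair, $T$ is the constant value of $T(\cdot)$ on a free pair, and $u_a(\ell,T)$ is the coefficient of $\xi^\ell$ in $\sum_{j\ge1}e^{-(j-1)T}G_a(\xi)^j$.

Summing this series gives $u_a(\ell,0)=\prod_{j=0}^{\ell-1}\frac{j+a}{j+1}$. For $T>0$ and $\beta=e^T-1$, it shows that $u_a(\ell,T)$ is $e^{2T}$ times the coefficient of $\xi^\ell$ in $1/(\beta+(1-\xi)^a)$. Cauchy's formula, with a contour around the negative real axis, gives
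\[
\frac1{\beta+s^a}=\frac1\pi\int_0^\infty\frac{\rho^a\sin\pi a}{\beta^2+2\beta\rho^a\cos\pi a+\rho^{2a}}\cdot\frac{d\rho}{\rho+s}\qquad(s>0).
\]
Substituting $s=1-\xi$ and extracting the coefficient, we obtain
\begin{equation}\label{eq:u}
u_a(\ell,T)=\frac{e^{2T}\sin\pi a}{2\pi\beta}\int_0^\infty\frac{(1+\rho)^{-\ell-1}}{\cosh z+\cos\pi a}\,d\rho,\qquad z=\ln\beta-a\ln\rho .
\end{equation}

\paragraph{The deformation.}
Fix $t$, and define
\[
m_i=\min\Big\{1,\ \min_{x\in I_i}T(x)\Big\},\qquad t_i(\delta)=t_i\,m_i^{\delta},\qquad T_\delta(x)=\sum_{i:\,x\in I_i}t_i(\delta).
\]
Our aim is to prove that
\begin{equation}\label{eq:convex}
\big(\ln F_\delta(t(\delta))\big)''\ \ge\ -O(q+N).
\end{equation}

Fix a point $x$ with $T=T(x)>0$, and let $b=\min\{1,T\}$. For $0<y<1$, an interval $I_i\ni x$ with $m_i\le y$ must contain the nearest point to the left of $x$, or the nearest point to its right, at which $T(\cdot)\le y$ (where $x$ itself is allowed). The intervals that contain either one of these points have total weight at most $y$. Therefore
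\[
\sum_{i:\ x\in I_i,\ m_i\le y}t_i\ \le\ 2y .
\]
Choose an interval $I_i\ni x$ with probability $t_i/T$, and let $Y=\ln(b/m_i)\ge0$. The last inequality implies that $\Pr[Y>y]\le2(b/T)e^{-y}$ for all $y>0$. Hence $\kappa(\delta)=\ln\Exp[e^{-\delta Y}]$ and its first two derivatives are $O(b/T)$, and
\[
T_\delta=T_\delta(x)=T\,b^\delta e^{\kappa(\delta)} .
\]
It follows that $T_\delta'$ and $T_\delta''$ are $O(1)$. Indeed, for $T\le1$ they are $O(T^{3/4}(1+\ln^2T))$, and for $T>1$ they are $O(T\cdot1/T)$.

Let $\beta_\delta=e^{T_\delta}-1$. The function $y\mapsto\ln((e^y-1)/y)=\ln\int_0^1e^{sy}ds$ vanishes at $0$, and its first two derivatives lie in $[0,1]$. Consequently
\begin{equation}\label{eq:beta}
(\ln\beta_\delta)'=\ln b+O(1),\qquad(\ln\beta_\delta)''=O(1).
\end{equation}
Moreover, $\ln\beta_\delta=(1+\delta)\ln T+O(1)$ if $T\le1$, and $\ln\beta_\delta\ge-O(1)$ if $T>1$.

\paragraph{Bounding the factors.}
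We have just seen that the logarithm of $e^{-T_\delta(x)}$ has a bounded second derivative. The same holds for $g_a(\ell)$ and $u_a(\ell,0)$, by their product formulas and the convergence of $\sum j^{-2}$. By~\eqref{eq:beta} it also holds for the factor in front of the integral in~\eqref{eq:u}. It remains to treat the integral.

Let $h=\ln(\cosh z+\cos\pi a)$, where now $z=\ln\beta_\delta-\frac{1+\delta}2\ln\rho$. Since $|\cos\pi a|\le0.4$, the partial derivatives of $h$ in $(z,a)$ of orders one and two are bounded, and $h_{zz}$ and $h_{za}$ are $O(e^{-|z|})$. By~\eqref{eq:beta},
\[
|h''|=O\big(1+e^{-|z|}(z')^2\big),\qquad z'=\ln b-\tfrac12\ln\rho+O(1).
\]
If $T\le1$, then $z=(1+\delta)z'+O(1)$. If $T>1$ and $\rho\le1$, then $z\ge\frac38|\ln\rho|-O(1)$. In both cases $|z'|=O(1+|z|)$, so $h''=O(1)$. In the remaining case $|z'|=O(1+\ln\rho)$. Thus in all cases $|h''|=O(1+\ln^2\max\{1,\rho\})$.

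Regard the normalized integrand in~\eqref{eq:u} as a probability density for $\rho$. The logarithm of the integral has second derivative
\[
\mathrm{Var}[h']-\Exp[h'']\ \ge\ -\Exp[h''].
\]
We have $\cosh z+\cos\pi a=\Theta(e^{|z|})$ and $\ell\ge1$. So the integrand at any $\rho\ge1$ is at most $O(\rho^{a-2})$ times its value at any point of $[1/2,1]$. The density is therefore $O(\rho^{-11/8})$ on $[1,\infty)$, and $\Exp|h''|=O(1)$. This proves~\eqref{eq:convex}.

\paragraph{Changing variables.}
Use the coordinates $s_i=\ln t_i$, in which the integrand is $\bar F_\delta(s)=F_\delta(t)\prod_it_i$. The deformation is $s\mapsto s+\delta V(s)$, where $V_i=\ln m_i$. The logarithm of $\prod_it_i(\delta)$ is linear in $\delta$, so~\eqref{eq:convex} gives
\[
\bar F_\delta(s+\delta V(s))\cdot\bar F_{-\delta}(s-\delta V(s))\ \ge\ e^{-O(q+N)\delta^2}\,\bar F_0(s)^2 .
\]
If every $s_i$ changes by at most $c$, then so does every finite $\ln T(x)$. Hence $V$ is 1-Lipschitz in the maximum norm. It follows that the maps $s\mapsto s\pm\delta V(s)$ are bi-Lipschitz bijections of $\mathbb R^k$, and that almost everywhere the eigenvalues of the derivative of $V$ lie in the unit disc. The absolute Jacobians $J_\pm$ of the two maps therefore satisfy $J_+J_-\ge(1-\delta^2)^k$. By the Cauchy--Schwarz inequality,
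\[
\sqrt{P_\delta(\tau)P_{-\delta}(\tau)}\ \ge\int\sqrt{\bar F_\delta(s+\delta V)\,\bar F_{-\delta}(s-\delta V)\,J_+J_-}\;ds\ \ge\ e^{-O(q+N)\delta^2}P_0(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $Z$ be the number of elements of $S$ in one block. Its expectation is the coefficient of $\xi^M$ in $(1-\xi)^{-1-a}$, namely $\prod_{j=1}^M(1+a/j)$. The renewal property gives $\Exp[Z^2]\le2\Exp[Z]^2$. So for a suitable $N=\Theta(1/\eps^2)$, the size of $S$ is within a factor of $e^{\eps/2}$ of its expectation $\mu_\delta$ with probability $0.99$.

We have $\mu_0=\Theta(N\sqrt M)$. Let $n_0=N(M+1)$, $w_0=3\mu_0/2$ and $M=\lfloor c\min\{\eps^2w,n/w\}^2\rfloor$, where $c$ is a small constant. By Lemma~\ref{lem:basic} we may assume that $M$ exceeds a large constant. Lemma~\ref{lem:pad} applies, and gives an algorithm with $q=O(Q(n,w,\eps))$ samples.

Set $\delta=10\eps/\ln M$. The derivative of $\ln\Exp[Z]$ in $a$ is $\sum_{j\le M}1/(j+a)$, which is within 1 of $\ln M$. Hence $|\ln(\mu_{\pm\delta}/\mu_0)|\in[4\eps,6\eps]$. Fix the coins of the algorithm so that its total error under $P_{-\delta}$, $P_0$ and $P_\delta$ is at most the average, counting atypical sizes as errors. Let $\mathcal A$ be the set of transcripts for which the output is within a factor of $e^{2\eps}$ of $\mu_0$. Then $P_0(\mathcal A)\ge0.9$ and $P_{\pm\delta}(\mathcal A)\le0.1$. By Cauchy--Schwarz and Lemma~\ref{lem:three},
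\[
0.1\ \ge\ \sum_{\tau\in\mathcal A}\sqrt{P_\delta(\tau)P_{-\delta}(\tau)}\ \ge\ 0.9\,e^{-C(q+N)\delta^2/2}.
\]
Thus $q+N=\Omega(\log^2(M)/\eps^2)$. Since $M$ is large, the term $N$ can be dropped.
\end{proof}

\section{A Lower Bound for Dense Sets}\label{sec:dense}

\begin{thm}\label{thm:dense}
There is a constant $C_1\ge1$ for which the following holds. Let $r\ge1$, $R\ge3$ and $m\ge2^R$ be integers such that
\begin{equation}\label{eq:cond}
r(R+2)\le\log(n/w)\qquad\text{and}\qquad C_1\,rRm\log(rm/\eps)\le\log w ,
\end{equation}
and let $K=1+\ln(m/2^R)$. Then
\[
Q(n,w,\eps)=\Omega\left(\frac{r^2\,2^R}{\eps^2\,(1+R/K)^6}\right).
\]
\end{thm}

The hard sets consist of leaves of a random tree of large degree. After describing them, we reduce interval samples to a few local operations on the tree. We then pass to a nearby model in which sampling below a node reveals nothing, and bound the information obtained from the other operations.

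\subsection{The Construction}

Let $W=\lceil C_0(rm/\eps)^2\rceil$ for a large constant $C_0$, and let
\[
B=W^{100},\qquad H=r\big((R+1)m+1\big),\qquad\Lambda=2^{2R+3}.
\]
Note that $H,\Lambda\le W$. The universe is the ordered set of leaves of the complete $B$-ary tree of depth $H$. Every node is \emph{live} or \emph{dead}, the children of a dead node are dead, and $S$ is the set of live leaves. Each live node $v$ has a \emph{color}, high or low, and a positive \emph{value} $f(v)$. The distribution depends on a parameter $\theta\in\{0,4\eps/r\}$.

The levels are divided into $r$ \emph{layers}. The root of the tree is live, and the live nodes at which a layer starts are high. A layer has the following three parts.
\begin{enumerate}
\item The \emph{cascade} has $m$ levels. At depth $j=0,\dots,m$ in the layer, the high and low values are
\[
(3+j/m)\,e^{\theta(m-j)/m}\qquad\text{and}\qquad(2-j/m)\,e^{\theta(m-j)/m}.
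\]
\item Next come $R$ \emph{stages} of $m$ levels each. The $m$ levels below a live node at which a stage starts form a \emph{cell}. Each cell has an independent, uniformly chosen \emph{hidden level} in $\{1,\dots,m\}$. Let $a_i=2^{i+2}$ and $b_i=2^{-i}$. In a cell of stage $i$, the high and low values are $a_{i-1}$ and $b_{i-1}$ above the hidden level, and $a_i$ and $b_i$ from the hidden level on.
\item On the \emph{final level}, each child of a live node $v$ is live independently with probability $f(v)/2^{R+3}\in[1/\Lambda,1/2]$. The live children start the next layer and have value $3e^\theta$.
\end{enumerate}
In the first two parts, the children of a live node $v$ are generated as follows. A fair bit decides whether the first or the last child is \emph{erased}, that is, dead. The other children are live. They are colored independently, with the unique probabilities for which the expected value of a child is $f(v)$. In particular, colors change inside a cell only at its hidden level. (The purpose of the erasures is to make it costly to follow the boundary of a subtree.)

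Values on the same level are within a factor of $\Lambda$ of each other, and within a factor of 4 in a cascade. Let $S_v$ be the part of $S$ below $v$. Given the data on the path to a live node $v$, the expectation $\mu(v)$ of $|S_v|$ is $f(v)$ times a number that depends only on $\theta$ and on the level of $v$. At the root it is
\begin{equation}\label{eq:mu}
\mu_\theta=B^H(1-1/B)^{H-r}\big(3e^\theta\,2^{-R-3}\big)^r .
\end{equation}
So the two values of $\theta$ give expected sizes whose ratio is $e^{4\eps}$.

Call the tree \emph{regular} if $|S_v|=(1\pm W^{-25})\mu(v)$ for every live $v$, and every $W^3$ consecutive children of a live node include a live one. By Hoeffding's inequality, the total value of the live children of a live node is within a factor of $1\pm W^{-30}$ of its conditional expectation, except with probability $2e^{-W^{30}}$. Also, $W^3$ given children of a live node are all dead with probability at most $e^{-W^2}$. We take a union bound over the at most $2B^H$ nodes and multiply the estimates along the levels. This shows that the tree is regular with probability $1-O(1/W)$.

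\subsection{Simulating Interval Samples}

We give a \emph{simulator} access to the tree through three operations.
\begin{itemize}
\item $\Down(v)$, for a live $v$, returns a uniform element of $S_v$.
\item $\Side(v)$, for a live $v$ whose children are not on a final level, tells which child is erased.
\item $\Probe(v)$ applies to a non-erased node with a live parent. On a final level it tells whether $v$ is live. It returns ``quiet'' if $v$ is in a cascade and has the color of its parent, or if $v$ is in a cell and is not on the hidden level. In the other cases it returns the colors of $v$ and of its parent.
\end{itemize}
The \emph{cost} of a run is the number of distinct probed nodes in cascades, plus the number of distinct parents of the other probed nodes.

Suppose that $u$ and $u'$ are live nodes on the same level, and that both paths leading to them from their lowest common ancestor have been probed. Then $f(u)/f(u')$ can be computed without knowing $\theta$. On a final level the ratio is 1. Otherwise, restrict the two paths to the current layer, so that they start with the same color and value. In the cascade, either all probes are quiet and the two colors stay equal, or some probe reports colors and then all colors on these parts of the paths are determined. Either way, the ratio at the end of these parts is known and is free of $\theta$. In a cell, each step multiplies the value by a factor that its probe determines.

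A sample from $I=[x,y]$ is simulated as follows, where $x_j$ and $y_j$ denote the ancestors of $x$ and $y$ on level $j$.
\begin{enumerate}
\item\label{s1} Walk from the root towards $x$ until a dead node is met, and do the same for $y$. Nodes already known to be live, including ancestors of outputs of \Down, are passed with no operation. Among the others, a node on a final level is checked using \Probe, and a first or last child on another level is checked using \Side. No other child of a live node can be dead. If $x=y$, or if the lowest common ancestor of $x$ and $y$ is dead, answer directly.

\item\label{s2} Go over the levels $j$, starting with the first one on which $x_j\ne y_j$. Call the live nodes among $x_{j-1},y_{j-1}$ the \emph{parents}. Apply \Side\ to the parents where it is defined, and probe the live nodes among $x_j,y_j$. Look for a live child $u_0$ of a parent that lies strictly between $x_j$ and $y_j$. On a final level this is done by probing the candidates in order until a live one is found; on other levels it needs no further operation. If $u_0$ is found, probe it and go to Step~\ref{s3}. If no level has such a node, then $S\cap I\subseteq\{x,y\}$, and we answer directly.

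\item\label{s3} Let $J$ be the set of non-erased children of the parents that lie in $[x_j,y_j]$. All of $S\cap I$ lies below $J$. Choose $u\in J$ uniformly and probe it. If it is live, then with probability $f(u)/(\Lambda'f(u_0))$ call $\Down(u)$, where $\Lambda'=4$ on cascade levels and $\Lambda'=\Lambda$ elsewhere. Repeat until this produces an element of $I$, and return that element.
\end{enumerate}

Fix an algorithm that uses $q\le W$ samples, and run it through the simulator, aborting after $W^{10}$ operations. Suppose that the tree is regular. Step~\ref{s3} returns each element of $S_u\cap I$ with probability proportional to $f(u)/|S_u|$, so its output is within distance $O(W^{-25})$ of uniform. Step~\ref{s2} takes $O(HW^3)$ operations, and each round of Step~\ref{s3} ends it with probability $\Omega(W^{-3}\Lambda^{-2})$. So the expected total number of operations is $O(W^6)$. It follows that the simulated run and the true run are at total variation distance $O(1/W)$.

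\subsection{A Planted Model}

We now change the way in which \Down\ is answered, using the standard construction of a size-biased tree along a spine (see~\cite{LPP}).

A node is \emph{exposed} if it lies on the path from the root to an argument or an output of an operation. For a non-leaf $v$, a leaf below $v$ is \emph{admissible} if the path to it from $v$ starts with an unexposed child and never uses a first or last child. In the \emph{planted model}, $\Down(v)$ returns a uniformly chosen admissible leaf $z$, and the unexposed part of the tree is then conditioned on $z\in S$. The data of the exposed nodes, including the hidden levels of the cells that start at them, is kept fixed. For a leaf $v$, $\Down(v)$ returns $v$ in both models.

\begin{lem}\label{lem:plant}
For each $\theta$, the runs of the simulator in the original and planted models are at total variation distance $O(1/W)$.
\end{lem}
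\begin{proof}
Compare the joint probabilities of a tree and a run. In the original model, a call $\Down(v)$ that returns $z\in S$ contributes the factor $1/|S_v|$. Given the exposed data, all admissible leaves have the same probability of being in $S$. So in the planted model the call contributes $1/\mu'$ for an admissible $z\in S$, where $\mu'\le\mu(v)$ is the conditional expected number of admissible leaves in $S$. All other factors agree. Hence, if the tree is regular and all outputs of \Down\ are admissible, the planted probability is at least $(1-W^{-25})^{W^{10}}$ times the original one.

In a regular tree, each child of a live node $v$ holds an $O(\Lambda/B)$ fraction of $S_v$. So in the original model a call returns an inadmissible leaf with probability $O((W^{10}+H)\Lambda/B)$. A union bound over the calls completes the proof.
\end{proof}

The planted model has the following direct description. The output of \Down\ is independent of all hidden data. We call the edges from $v$ to this output \emph{tilted}, and all other exposed edges \emph{plain}; the simulator knows which are which. Along a plain edge the child is generated by the original rule. Along a tilted edge the child is live, and the probability of each color is its original probability multiplied by the ratio of the child's value to the parent's value. (On a final level the child is simply high.) Hidden levels and erasure bits remain uniform and independent, since they do not affect the probability that an admissible leaf is live.

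\begin{lem}\label{lem:cost}
In the planted model, the expected cost of the simulation is $O(q)$.
\end{lem}
\begin{proof}
Call an operation \emph{new} if it has not been performed before. Each new operation in Step~\ref{s1} ends its walk with probability at least $1/2$, so this step has $O(1)$ new operations in expectation.

In Step~\ref{s3} on a cascade level, all nodes of $J$ are live, and at least a third of them are strictly between $x_j$ and $y_j$. So each round ends the step with probability at least $1/48$. On any other level, the step costs at most 2.

In Step~\ref{s2}, each level costs $O(1)$. Consider the side of $x$; the other side is symmetric. Except on the first and last levels for which $x_{j-1}$ is a parent, $x_j$ is the rightmost live child of $x_{j-1}$. Call such a move a \emph{boundary move}. It is determined by $x_{j-1}$, and repeating it costs nothing. A boundary move to a non-final level involves the operation $\Side(x_{j-1})$. A boundary move to a final level either comes right after the first level, or is determined by the preceding boundary move, which is to a non-final level. So the total cost of Step~\ref{s2} over all samples is at most a constant times the sum of $q$ and the number of new \Side\ operations.

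Finally, when $\Side(x_{j-1})$ is new, $x_j$ is the rightmost non-erased child for at most one of its two outcomes. After the first level, such an operation is therefore the last one on this side with probability at least $1/2$. So Step~\ref{s2} also has $O(1)$ new \Side\ operations per sample in expectation.
\end{proof}

\subsection{Bounding the Information}

\begin{lem}\label{lem:info}
If the simulator distinguishes between the two values of $\theta$ with constant advantage in the planted model, then $q=\Omega\big(r^22^R\eps^{-2}(1+R/K)^{-6}\big)$.
\end{lem}

\begin{proof}
We represent the colors by independent labels, and answer the operations while reading as few labels as we can.

\paragraph{Labels.}
Consider an exposed edge along which the color changes from high to low with probability $p_\downarrow$, and from low to high with probability $p_\uparrow$. We give it the label ``low'' with probability $p_\downarrow$, the label ``high'' with probability $p_\uparrow$, and the label ``copy'' otherwise. The child takes the color named by the label, or copies the color of its parent.

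For a plain edge from depth $j$ to depth $j+1$ of a cascade,
\[
p_\downarrow=\frac{1/m-(3+j/m)(e^{\theta/m}-1)}{1+2(j+1)/m},\qquad
p_\uparrow=\frac{1/m+(2-j/m)(e^{\theta/m}-1)}{1+2(j+1)/m}.
\]
For a tilted edge these are multiplied by ratios of values, which are $\Theta(1)$ and depend on $\theta$ through a factor of $e^{-\theta/m}$. In both cases the two probabilities are $\Theta(1/m)$, their sum is at most $6/m\le3/4$, and they change by a factor of $1+O(\eps/r)$ between the two hypotheses. So a cascade label has KL divergence $O(\eps^2/(r^2m))$. \emph{No other random choice in the planted model depends on $\theta$.}

In a cell, only the edges into the hidden level need labels. In stage $i$, the probability of ``copy'' on a plain edge is $(a_{i-1}-b_{i-1})/(a_i-b_i)\in[0,1/2]$. On a tilted edge, a parent of value $f$ has a low child with probability $\frac{b_i(a_i-f)}{f(a_i-b_i)}$. This decreases in $f$ and is at most $b_i/b_{i-1}=1/2$. So here too the probability of ``copy'' is in $[0,1/2]$.

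\paragraph{Answering the operations.}
The operations \Down\ and \Side\ need no labels. For a probe in a cascade we read the label of its edge. If it is not ``copy'', we also read all labels above it in that cascade. For a probe on a final level we \emph{request} the color of the parent from its cell, unless this was done before, and then toss the appropriate coin.

Every cell starts out \emph{closed}. When we \emph{open} a cell of stage $i$, we learn its hidden level and the color of its root. For $i>1$ this color is obtained by a request to the cell above it, and for $i=1$ by reading the $m$ cascade labels above it. An open cell answers all probes and requests from its own labels.

For a closed cell we maintain the set $\mathcal C$ of levels that may still be the hidden one. Initially $|\mathcal C|=m$.
\begin{itemize}
\item For a probe on a level in $\mathcal C$, we test whether this level is the hidden one. If so, we open the cell. If not, we remove the level from $\mathcal C$ and answer ``quiet''. Probes on levels outside $\mathcal C$ are quiet.
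\item For a request, consider the edge into the hidden level on the path to the requested node. We learn only which of four classes it is in: read before and labeled ``high'', read before and labeled ``low'', unread and plain, or unread and tilted. In the last two cases we also read its label, without learning which edge it is. If the label is ``copy'' we open the cell, and otherwise the label is the answer.
\end{itemize}
An edge into the hidden level has been read exactly when it lies on the path of an earlier request, and then its label was the answer to that request. So, given the history, the class is a known function of the hidden level, and we restrict $\mathcal C$ to the levels that give the observed class. Given the class, the distribution of a newly read label does not depend on the hidden level. By induction, the hidden level of a closed cell is uniform in $\mathcal C$, conditioned on everything that we have learned.

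We also open a cell of stage $i$ as soon as $|\mathcal C|<me^{-K_i}$, where $K_i=K+i/2$.

\paragraph{Counting the opened cells.}
Take expectations under $\theta=0$. Let $p=O(q)$ be the expected cost from Lemma~\ref{lem:cost}. Let $N_i$ be the expected number of opened cells of stage $i$, over all layers, and let $N_{R+1}\le p$ be the expected number of requests from final levels. Then the cells of stage $i$ receive at most $N_{i+1}$ requests in expectation, and undergo at most $p$ tests.

A request to a closed cell reads ``copy'' with probability at most $1/2$. It decreases $\ln|\mathcal C|$ by at most $\ln4$ in expectation, as there are four classes. A test finds the hidden level with probability $1/|\mathcal C|\le e^{K_i}/m$, and the expected decrease of $\ln|\mathcal C|$ due to its failure is also at most $1/|\mathcal C|$. Each cell that is opened because $\mathcal C$ is too small accounts for a total decrease of at least $K_i\ge1$. Therefore
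\[
N_i\ \le\ \Big(\frac12+\frac{\ln4}{K_i}\Big)N_{i+1}+\frac{2p\,e^{K_i}}m .
\]
Now $e^{K_i}/m=2^{-R}e^{1+i/2}$, and
\[
\prod_{j=1}^i\Big(\frac12+\frac{\ln4}{K_j}\Big)=2^{-i}\prod_{j=1}^i\Big(1+\frac{4\ln4}{2K+j}\Big)\le2^{-i}(1+i/K)^6 .
\]
Since $\sqrt e<2$, unwinding the recurrence gives
\[
N_1\le p\,2^{-R}\Big((1+R/K)^6+\sum_{i\ge1}2^{2-i}\,i^6e^{1+i/2}\Big)=O\big(q\,2^{-R}(1+R/K)^6\big).
\]

\paragraph{Counting the cascade labels.}
A probe in a cascade causes further labels to be read only if its own label is new and is not ``copy''. This has probability $O(1/m)$, and leads to at most $m$ readings. So the expected number of cascade labels read is
\[
O(p)+mN_1=O\big(qm\,2^{-R}(1+R/K)^6\big),
\]
where we used $m\ge2^R$. To distinguish between the hypotheses, this number must be $\Omega(r^2m/\eps^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $n_0=B^H$ and $w_0=3\mu_0/2$. By~\eqref{eq:mu}, $1\le n_0/w_0\le2^{r(R+2)}$. Also, $\log n_0=O(rRm\log(rm/\eps))$. So~\eqref{eq:cond} allows us to apply Lemma~\ref{lem:pad}. The resulting algorithm uses $q=O(Q(n,w,\eps))$ samples, and on regular trees it identifies $\theta$ with probability $0.99$. If $q>W$ we are done. Otherwise, by the accuracy of the simulation and Lemma~\ref{lem:plant}, the simulator has constant advantage in the planted model, and Lemma~\ref{lem:info} applies.
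\end{proof}

\subsection{Setting the Parameters}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:ub}, by stopping the algorithm when it exceeds its bound. Here we use the fact that if the middle term attains the minimum in $\Phi$, then $2n/w\le w$ and so $\log n\le2\log w$. The lower bound for $\eps^2w\le1$ is Lemma~\ref{lem:basic}, and the lower bound in Item~\ref{main:sparse} is Theorem~\ref{thm:sparse}. For the other two items, let $s=\log(n/w)$.

\paragraph{Item~\ref{main:all}.}
Let $L=\log w/(2C_1\lambda^2)$. If $L<8$ or $\Phi<32$, then $\Phi=O(\lambda^4)$ and Lemma~\ref{lem:basic} suffices. Otherwise, let
\[
r=\max\big\{1,\ \lfloor\min\{s/\lambda,\,L/8\}\rfloor\big\},
\]
and let $m=2^R$ be the largest power of two that is at most $\min\{L/r,\Phi/4\}$. Then $R\ge3$ and $R+2\le\log\Phi\le\min\{s,\lambda\}$, which gives the first condition in~\eqref{eq:cond}. The second condition holds because $rm\le L$, $R\le\lambda$, and $r,m\le\Phi$ implies $\log(rm/\eps)\le2\lambda$. Finally, $r=\Omega(\min\{(s+1)/\lambda,L\})$, and so
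\[
r^2m\ \ge\ \tfrac12\min\{rL,\ \Phi/4\}\ =\ \Omega(\Phi/\lambda^4).
\]
Since $(1+R)^6\le\lambda^6$, Theorem~\ref{thm:dense} gives the claimed bound.

\paragraph{Item~\ref{main:dense}.}
By Lemma~\ref{lem:basic} we may assume that $n/w$ exceeds a large constant that depends on $\gamma$. Take $r=1$, $R=\lfloor s\rfloor-2$ and $m=\lceil2^{(1+\gamma/2)R}\rceil$. Then
\[
C_1Rm\log(m/\eps)\le(n/w)^{1+\gamma}\log(1/\eps)\le\log w,
\]
so~\eqref{eq:cond} holds. Since $R/K=O(1/\gamma)$, Theorem~\ref{thm:dense} gives $Q(n,w,\eps)=\Omega(2^R/\eps^2)=\Omega(n/(w\eps^2))$.
\end{proof}

\end{document}
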